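# A short proof of the Sobolev–Kantorovich inequality under CD(0,∞), with the sharp logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogachev, Shaposhnikov and Wang bounded a logarithmically improved $L^r$ norm of a probability density by its Sobolev norm and its Kantorovich distance to the reference measure. We give a short proof that follows each optimal transport geodesic up to a stopping time. It uses no heat semigroup, dyadic decomposition or weak-type estimate. The same argument raises the exponent of the logarithm from $1/3$ to the optimal value $2/3$, covers the endpoint $q=1$, and gives absolute constants.

## 1. Introduction

Let $M$ be a complete connected Riemannian manifold with distance $d$. Let $\mu=e^{-V}\mathrm{vol}$, with $V\in C^2(M)$, be a probability measure satisfying $CD(0,\infty)$, that is,
$$\mathrm{Ric}+\mathrm{Hess}\,V\ge 0 .$$
All norms are taken with respect to $\mu$. As in [BSW], $W^{q,1}(\mu)$ is the space of locally Sobolev functions $f$ with $f,|\nabla f|\in L^q(\mu)$. It contains $C_b^\infty(M)$, the class of functions called smooth there. We write $W_2$ for the quadratic Kantorovich distance between probability measures with finite second moments; this moment condition loses no generality (see §4). Throughout,
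$$r=\frac{3q}{q+2},\qquad\text{so that}\qquad \frac{3}{2r}=\frac1q+\frac12 .$$

### Previous results

Cinti and Otto [CO] bounded a Lebesgue norm of $(f-C)_+$ in terms of $\|\nabla f\|_1W_2(\mu,f\mu)$ on the flat torus. Ledoux [L] extended their result to weighted manifolds. Under $CD(0,\infty)$ he proved
$$\|(f-C)_+\|_r^{3/2}\le C\|\nabla f\|_qW_2(\mu,f\mu),\qquad 1<q\le2 .$$
The best result known to me is the main theorem of [BSW].

**Theorem A (Bogachev–Shaposhnikov–Wang).** *Let $q>1$ and $\Phi(u)=\log^{1/3}(1+u)$. There is $C=C(q)$ such that, for every probability measure $\nu=f\mu$ with $f\in W^{q,1}(\mu)$,*
$$\big\|(f-C)_+\big(1+\Phi((f-C)_+)\big)\big\|_r^{3/2}\le C\,\|\nabla f\|_q\,W_2(\mu,\nu). \tag{1}$$
*The assertion fails for every increasing $\Phi\ge0$ with $\Phi(u)/\log^{2/3}(1+u)\to\infty$ as $u\to\infty$.*

The authors ask for the optimal exponent of the logarithm, which their theorem places in $[1/3,2/3]$.

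### What is new

**Theorem 1.** *Let $1\le q<\infty$. For every probability measure $\nu=f\mu$ with $f\in W^{q,1}(\mu)$,*
$$\big\|(f-e^8)_+\log^{2/3}f\big\|_r^{3/2}\le 136\,\|\nabla f\|_q\,W_2(\mu,\nu), \tag{2}$$
*where the function on the left is $0$ on $\{f\le e^8\}$.*

On $\{f>e^8\}$ we have $1+\log^\alpha(1+f-e^8)\le2\log^{2/3}f$ for $0<\alpha\le2/3$. Since $2^{3/2}\cdot136<e^8$, Theorem 1 gives (1) with $C=e^8$ and $\Phi(u)=\log^\alpha(1+u)$ for all these $\alpha$. The case $\alpha=1/3$ is the first assertion of Theorem A. The second assertion is proved in §5. Hence **the optimal exponent is $2/3$**.

The only earlier proof of Theorem A that I know is the one in [BSW], which refines those of [CO] and [L]. It has four stages:

1. a pseudo-Poincaré inequality for the heat semigroup, derived for $q>2$ from Bakry's theorem on Riesz transforms;
2. a weak-type version of (1), derived from an entropy–cost inequality for the semigroup;
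3. a dyadic decomposition of $f$, with Kantorovich duality applied to a sum over all levels;
4. Wang's Harnack inequality, at a time tuned to each level, followed by absorption and optimization of a parameter.

The proof below uses curvature only through the convexity of entropy along optimal transport. After that, it applies one inequality, (6), to two functions and ends with Hölder's inequality. All $q$ are treated at once.

Integrating a gradient along transport geodesics is a familiar device; see [OV], [R] and [BS]. The new ingredient is the stopping rule in §3. It replaces the dyadic truncations of [CO], [L] and [BSW], from which I keep the idea of absorbing a term into the left-hand side.

## 2. Optimal transport expands volume where $f$ is large

Write $H(\sigma|m)=\int\log\frac{d\sigma}{dm}\,d\sigma$. We use two textbook facts. Let $\sigma_0,\sigma_1$ be absolutely continuous probability measures on $M$ with finite second moments.

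**(T) Optimal maps** ([M], [FF]; see [V, Theorems 10.41 and 4.6]). The optimal coupling of $\sigma_0$ and $\sigma_1$ is unique and is induced by a map $T$. For $\sigma_0$-a.e. $x$ there is a unique constant-speed minimizing geodesic $(T_tx)_{0\le t\le1}$ from $x$ to $Tx$, and it depends measurably on $x$. If a probability measure $\sigma$ satisfies $\sigma\le c\sigma_0$ for some constant $c$, then $T$ is also optimal from $\sigma$ to $T_\#\sigma$.

**(E) Convexity of entropy** ([CMS], [S]; see [V, Theorem 17.15]). The measures $\sigma_t=(T_t)_\#\sigma_0$ satisfy
$$H(\sigma_t|\mu)\le(1-t)H(\sigma_0|\mu)+tH(\sigma_1|\mu).$$

Fact (T) does not involve curvature. Fact (E) is the standard equivalent form of the hypothesis $CD(0,\infty)$.

In the rest of this section and in §3, $f$ is a bounded $C^1$ probability density and $T$ is the optimal map **from $\nu=f\mu$ to $\mu$**. Put $D(x)=d(x,Tx)$, so that
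$$\|D\sqrt f\|_2=W_2(\mu,\nu). \tag{3}$$

The following lemma is an integrated form of a known fact [CMS]: the weighted Jacobian of $T_t$ is log-concave in $t$ and equals $1$ at $t=0$ and $f$ at $t=1$, so it is at least $f^t$. We derive the lemma directly from (E).

**Lemma.** *For every $t\in[0,1]$ and every Borel function $h\ge0$,*
$$\int_{\{f\ge1\}}f(x)^t\,h(T_tx)\,d\mu(x)\le\int h\,d\mu. \tag{4}$$

*Proof.* By approximation and scaling, assume that $h$ lies between two positive constants and $\int h\,d\mu=1$. Let $Z>0$ be the left-hand side of (4), and set
$$\rho=Z^{-1}f^t\,(h\circ T_t)\,\mathbf 1_{\{f\ge1\}},\qquad \sigma_s=(T_s)_\#(\rho\mu)\quad(0\le s\le1).$$
Then $\sigma_0\le c\nu$ for some $c$, so (E) applies to $(\sigma_s)$. Jensen's inequality gives the two standard bounds
$$\int\log h\,d\sigma_t\le H(\sigma_t|\mu),\qquad H(\sigma_1|\mu)=H(T_\#\sigma_0|T_\#\nu)\le H(\sigma_0|\nu).$$
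Combining them with (E), we get
$$\int\log h\,d\sigma_t\le(1-t)H(\sigma_0|\mu)+tH(\sigma_0|\nu)=\int\log\frac{\rho}{f^t}\,d\sigma_0=\int\log h\,d\sigma_t-\log Z .$$
Hence $Z\le1$. ∎

## 3. Proof of Theorem 1 for bounded $C^1$ densities

By (4), the transport expands volume by a factor $e^8$ within time $8/\log f$. Most points must therefore leave their level of $f$ before that time, and this forces $\nabla f$ to be large.

On $\Omega=\{f>e^8\}$ put
$$g=f-e^8,\qquad \ell=\log f,\qquad w=g\,\ell^{2/3},$$
and set these three functions equal to $0$ outside $\Omega$. We must bound $\|w\|_r$, which is finite because $f$ is bounded.

**The stopping time.** For $x\in\Omega$, let $\tau(x)$ be the first time $t\le 8/\ell(x)$ at which
$$|f(T_tx)-f(x)|=g(x)/2 .$$
If there is no such time, let $\tau(x)=8/\ell(x)$. Then $\tau<1$, and $\tau$ is measurable because $t\mapsto f(T_tx)$ is continuous.

Let $y=T_tx$ with $t\le\tau(x)$. Then $y\in\Omega$, $g(y)\ge g(x)/2$, and $|\ell(y)-\ell(x)|\le\log2\le\ell(x)/2$. Since $r<3$, it follows that
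$$\ell(x)\le2\ell(y),\qquad t\,\ell(y)\le12,\qquad w(x)^r\le32\,w(y)^r. \tag{5}$$

Given a Borel function $h\ge0$, put $h_t=2\ell h\,\mathbf 1_{\{t\ell\le12\}}$. Then $\int_0^1h_t\,dt\le24h$. By (5), $\ell(x)h(T_tx)\le h_t(T_tx)$ for $t\le\tau(x)$. Applying (4) to $h_t$ and integrating in $t$, we obtain
$$\int_\Omega\int_0^{\tau(x)}\ell(x)\,f(x)^t\,h(T_tx)\,dt\,d\mu(x)\le24\int h\,d\mu. \tag{6}$$

Split $\Omega$ into the slow points $S=\{\tau=8/\ell\}$ and the fast points $F=\{\tau<8/\ell\}$.

**Slow points: take $h=w^r$.** On $S$ we have $\int_0^\tau\ell f^t\,dt=e^8-1$. So (5) and (6) give
$$(e^8-1)\int_Sw^r\,d\mu\le32\cdot24\int w^r\,d\mu .$$
Since $e^8-1>2\cdot32\cdot24$, the set $S$ carries at most half of $\int w^r\,d\mu$. Thus
$$\int w^r\,d\mu\le2\int_Fw^r\,d\mu. \tag{7}$$

**Fast points: take $h=|\nabla f|^q$.** Let $x\in F$. Its geodesic has speed $D(x)$, and $f$ changes by $g(x)/2$ along it by time $\tau(x)$. Hence $D(x)>0$ and
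$$\frac{g(x)\ell(x)}{16\,D(x)}\le\frac{\ell(x)}8\int_0^{\tau(x)}|\nabla f|(T_tx)\,dt\le\left(\frac{\ell(x)}8\int_0^{\tau(x)}|\nabla f|^q(T_tx)\,dt\right)^{1/q}.$$
The second step is Hölder's inequality, using $\tau\ell/8\le1$. Raise this to the power $q$, integrate over $F$, and use (6) together with $f^t\ge1$. The result is
$$\|g\ell/D\|_{L^q(F)}\le16\cdot3^{1/q}\|\nabla f\|_q\le48\,\|\nabla f\|_q. \tag{8}$$

**Conclusion.** On $F$ we have $w^{3/2}=g^{3/2}\ell\le(g\ell/D)\cdot D\sqrt f$. Use (7), then Hölder's inequality with $\frac3{2r}=\frac1q+\frac12$ (which is valid also when $2r/3<1$), and then (8) and (3):
$$\|w\|_r^{3/2}\le2^{3/(2r)}\,\|w^{3/2}\|_{L^{2r/3}(F)}\le2^{3/2}\,\|g\ell/D\|_{L^q(F)}\,\|D\sqrt f\|_2\le136\,\|\nabla f\|_q\,W_2(\mu,\nu).$$
This is (2). ∎

## 4. Sobolev densities

Let $f\in W^{q,1}(\mu)$ be a probability density with finite second moment, and fix $o\in M$. Multiply $f$ by the cutoff $\min\{1,(2-d(o,\cdot)/R)_+\}$ with $R$ large, mollify in finitely many charts, and normalize. This gives probability densities $f_n\in C_c^\infty(M)$ converging to $f$ both in $W^{q,1}(\mu)$ and in $L^1\big((1+d(o,\cdot)^2)\mu\big)$.

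The second convergence implies $W_2(\mu,f_n\mu)\to W_2(\mu,f\mu)$, because weak convergence together with convergence of second moments is equivalent to $W_2$-convergence [V, Theorem 6.9]. Apply (2) to $f_n$ and use Fatou's lemma along an a.e. convergent subsequence. This completes the proof of Theorem 1. ∎

*Remark on moments.* Finite second moments are part of the definition of $W_2$ in [BSW]. For $\mu$ this condition is automatic, by the following classical argument of Borell. Choose a ball $B=B(o,R)$ with $\mu(B)\ge3/4$. For $k\ge1$, let $A$ be a bounded set of positive measure outside $B(o,(2k+1)R)$. Apply (E) at $t=1/k$ to the normalized restrictions of $\mu$ to $B$ and $A$. The measure $\sigma_t$ is concentrated outside $B$, so
$$\log4\le H(\sigma_t|\mu)\le\log\tfrac43-\tfrac1k\log\mu(A).$$
Thus $\mu(A)\le3^{-k}$, and $\mu$ has all moments. Consequently, if $\nu$ has infinite second moment, the right-hand side of (2) is infinite.

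## 5. The exponent $2/3$ cannot be improved

We use a smooth variant of the example in [BSW]. Let $M=\mathbb R$ and $d\mu=dx/(\pi\cosh x)$. This measure satisfies $CD(0,\infty)$ because $\log\cosh$ is convex.

Fix $\varphi\in C_c^\infty((-2,2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. For $k\ge2$ let $f_k=a_k\varphi(\cdot-k)$, where $a_k$ is chosen to make $f_k$ a probability density. Below, implied constants do not depend on $k$.

The density of $\mu$ is comparable to $e^{-k}$ on $[k-2,k+2]$. Hence
$$a_k\asymp e^k,\qquad \|f_k'\|_q\lesssim a_k^{1-1/q},\qquad W_2(\mu,f_k\mu)\le W_2(\mu,\delta_0)+W_2(\delta_0,f_k\mu)\lesssim k .$$

Suppose that (1) holds for some $C$ and some $\Phi\ge0$. Integrating only over $[k-1,k+1]$ shows that, for large $k$, its left-hand side is at least a constant times
$$\big(a_k\,\Phi(a_k-C)\big)^{3/2}a_k^{-3/(2r)}=a_k^{1-1/q}\,\Phi(a_k-C)^{3/2}.$$
Therefore
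$$\Phi(a_k-C)\lesssim k^{2/3}\asymp\log^{2/3}(1+a_k-C).$$
This rules out $\Phi(u)/\log^{2/3}(1+u)\to\infty$ and completes the proof of Theorem A. ∎
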